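# The Probability of Satisfiability for Every Bounded-Width CSP, and the Resolution Threshold for Every CSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider random instances of an arbitrary constraint satisfaction problem over a finite domain, with an arbitrary mixture of constraint types. We compute a function $\Phi(c)$ of the density that describes their behavior at all but finitely many densities. With limiting probability $1-\Phi(c)$, the instance has an unsatisfiable subformula of polylogarithmic size and is refuted by a fixed polynomial-time algorithm. With limiting probability $\Phi(c)$, it has no resolution refutation of subexponential size. Consequently, for every language of bounded width, the probability of satisfiability converges to $\Phi(c)$. This class contains Horn-SAT, 2-SAT and 2-colorability, and we show that it is the exact range of validity of the formula.

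## 1 Introduction

Two questions have driven the study of phase transitions in constraint satisfaction problems (CSPs). What is the probability that a random instance is satisfiable? And at which densities is it hard to tell?

For $k$-SAT, much of the first question has now been answered. Ding, Sly and Sun [11] located the threshold for large $k$. Carenini [5] proved that it exists for every $k$ (see also [22]), and Panchenko [23] characterized it variationally. These proofs use special features of $k$-SAT. For general constraints, even deciding whether the threshold is sharp is delicate [16, 18].

Tractable problems already show quite different kinds of behavior. The probability that a random graph is 2-colorable decreases continuously to zero [13]. For 2-SAT the probability drops from 1 to 0 [7, 15]. For Horn-SAT, Moore, Istrate, Demopoulos and Vardi [21] found a curve of jumps between intermediate values, ending at a critical point. All three problems have *bounded width* in the sense of Feder and Vardi [14], meaning that local consistency checking solves them. Each was analyzed by a separate argument.

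Work on the second question began with the exponential resolution lower bound of Chvátal and Szemerédi [8]. The density at which resolution complexity falls from exponential to polynomial was found for mixtures of 2-clauses and 3-clauses by Achlioptas, Beame and Molloy [1], and for a family of CSPs by Molloy and Salavatipour [19]. The result closest to ours is that of Chan and Molloy [6]. They classify arbitrary constraint distributions according to whether resolution is exponential at every density or polylogarithmic at sufficiently large densities. Their dichotomy does not locate the transition.

In this paper we locate it for every CSP, and thereby answer the first question for every CSP of bounded width. Fix a finite domain $\Omega$ with $|\Omega|\ge2$ and a finite set $\Gamma$ of relations on $\Omega$. Give each $R\in\Gamma$ a weight $d_R>0$. The random formula $F_n(c)$ on $x_1,\dots,x_n$ is the conjunction of

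- a fixed formula $H$ on $x_1,\dots,x_h$, possibly empty, called the *anchor*, and
- for each $R\in\Gamma$, a Poisson number, with mean $cd_Rn$, of constraints $R$ on independent uniform tuples of distinct variables.

In [21] the anchor is one negative literal. To state our formula we need three notions.

**Seeds.** Let $R_i(S_1,S_2,\dots)$ be the set of $i$th entries of those tuples of $R$ whose other entries lie in $S_1,S_2,\dots$ respectively. A *seed* is a nonempty set $A\subseteq\Omega$ such that $A=A^+$, where
$$A^+=\bigcap_{R\in\Gamma}\bigcap_i R_i(A,\dots,A).$$

**Phases.** In the random tree formula $\mathbb T$, each variable has, for each $R$ and $i$, a Poisson$(cd_R)$ number of child constraints $R$ in which it occupies position $i$. The other positions hold new variables. Given a seed $A$, mark each variable independently with probability $\eta$ and require marked variables to lie in $A$. Let $M_A^\eta$ be the set of values taken by the root in solutions. Its limit $M_A=M_A(\mathbb T)$ as $\eta\downarrow0$ defines *phase $A$*. Its law is determined by the finite system (4) below.

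**Paths.** A *step* is a triple $(R,i,j)$ with $i\ne j$, and has weight $cd_R$. A sequence of $\ell$ steps describes a path of constraints with junctions $y_0,\dots,y_\ell$. The $t$th constraint has $y_{t-1}$ in position $i$, has $y_t$ in position $j$, and has new variables elsewhere. The weight of the path is the product of the weights of its steps.

Attach an independent copy of $\mathbb T$ to every variable of the path except $y_0$, and restrict that variable to the corresponding set $M_A$. The possible values of $(y_0,y_\ell)$ form the *relation of the path in phase $A$*. Let $W_{A,\ell}(P)$ be the expected total weight of $\ell$-step paths with relation $P$. Call $P$ a *rectangle* if it has the form $S\times S'$, and put
$$N_{A,\ell}=\sum_{P\text{ not a rectangle}}W_{A,\ell}(P),\qquad \rho_A=\lim_{\ell\to\infty}N_{A,\ell}^{1/\ell}. \tag{1}$$
Let $\mathcal A(c)$ be the set of seeds with $\rho_A\le1$.

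For a set $\mathcal B$ of seeds, let $p(\mathcal B)$ be the probability that, for every $A\in\mathcal B$, the anchor has a solution with all $x_i\in M_A(\mathbb T_i)$. Here the trees $\mathbb T_i$ are independent. Let $a_\ell(\mathcal B)$ be the expected total weight of $\ell$-step paths whose relation, in some phase $A\in\mathcal B$, contains no pair $(x,x)$. All phases use the same trees. Define
$$\Phi(c)=\sum_{\emptyset\ne\mathcal B\subseteq\mathcal A(c)}(-1)^{|\mathcal B|-1}\,p(\mathcal B)\,\exp\Big(-\sum_{\ell\ge2}\frac{a_\ell(\mathcal B)}{2\ell}\Big). \tag{2}$$

Call a formula *easy* if it has a subformula with at most $(\ln n)^{|\Omega|}$ constraints that is rejected by the polynomial-time algorithm $\mathrm{BRANCH}(|\Omega|+h)$ of Section 2. Call it *$\delta$-hard* if every subformula with at most $\delta n$ constraints is satisfiable, and every resolution refutation has width at least $\delta n$ and size at least $e^{\delta n}$. Satisfiable formulas are $\delta$-hard by this definition.

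**Theorem 1.1.** *For every choice of $\Omega$, $\Gamma$, weights and anchor, $\Phi$ is nonincreasing and is analytic outside a finite set. At every point $c$ where it is continuous,*
$$\lim_{n\to\infty}\Pr[F_n(c)\text{ is easy}]=1-\Phi(c),\qquad \lim_{\delta\downarrow0}\liminf_{n\to\infty}\Pr[F_n(c)\text{ is }\delta\text{-hard}]=\Phi(c). \tag{3}$$

Specializing to bounded width gives the probability of satisfiability itself.

**Theorem 1.2.** *If $\Gamma$, together with the relations of $H$, has bounded width, then at every continuity point of $\Phi$,*
$$\lim_{n\to\infty}\Pr[F_n(c)\text{ is satisfiable}]=\Phi(c).$$

The hypothesis cannot be weakened. A relation is *pp-definable* from $\Gamma$ if it is a projection of the solution set of a formula over $\Gamma$ and equality. Adding finitely many such relations preserves bounded width [17].

**Proposition 1.3.** *Suppose that $\Gamma$ contains all singleton unary relations and does not have bounded width. Then some model whose relations are pp-definable from $\Gamma$ has $\Phi\equiv1$, but is unsatisfiable w.h.p. for large $c$.*

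Monasson et al. [20] proposed that the order of a transition governs the cost of search. Theorem 1.1 gives a precise form of such a connection, valid for all CSPs. A smallest unsatisfiable subformula is either polylogarithmic or linear in size, and resolution complexity is correspondingly polylogarithmic or exponential. For languages of unbounded width, such as 3-SAT, $\Phi$ is only an upper bound on the probability of satisfiability. We do not determine that probability, nor the behavior at the finitely many jumps of $\Phi$.

Several ingredients have precedents. Distributional fixed points for propagation and their stability appear in [9, 10]. Chains of implications are the obstruction in [7]. Paths that impose no constraint on their ends, and constraints that appear implicitly, are used in [6, 19]. We also use sprinkling [2] and the width method [4]. To our knowledge, the classification of phases by seeds, the splitting of an unstable phase (Lemma 3.3), and formula (2) are new.

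## 2 Constraint Propagation and Trees

Each variable has a *domain*, initially $\Omega$.

> **Algorithm BRANCH$(K)$**
> 1. While some constraint gives no support to a value of one of its variables within the current domains, delete that value.
> 2. If a domain is empty, reject.
> 3. If $K>0$ and there is a variable $v$ such that, for every $a\in\Omega$, BRANCH$(K-1)$ rejects after the domain of $v$ is intersected with $\{a\}$, reject.

Line 1 is *propagation*, or arc consistency. It is complete on trees: if a tree formula maps homomorphically into the instance, propagation makes every deduction about a single variable that follows from the tree and the current domains.

Resolution refers to the usual encoding. It has Boolean variables $[x=a]$, clauses saying that each $x$ has exactly one value, and one clause for each forbidden tuple of each constraint. An easy formula has a resolution refutation of polylogarithmic size.

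Let $k$ bound the arities in $\Gamma$, and let $\Delta=c\sum_Rd_R\,\mathrm{arity}(R)$ be the mean degree. The distance between two variables is the number of constraints on a shortest path joining them.

If $A\subseteq A^+$, then any value in $A$ at one variable of a tree formula extends to a solution inside $A$. In particular, $A\subseteq M_A^\eta$ for every seed $A$.

Let $M_A^{\eta,r}$ be the root set of the marked tree truncated at depth $r$. By compactness, it decreases to $M_A^\eta$ as $r\to\infty$. Generate the marks from independent uniform labels, so that $M_A^\eta$ increases to $M_A$ as $\eta\downarrow0$. This limit does not depend on any finite set of labels. By the zero-one law it is a function of $\mathbb T$ alone.

The law of $M=M_A^\eta$ satisfies, for every $S\subseteq\Omega$,
$$\Pr[S\subseteq M]=\big(1-\eta\mathbf 1_{S\not\subseteq A}\big)\exp\Big(-c\sum_{R,i}d_R\Pr[S\not\subseteq R_i(M_1,M_2,\dots)]\Big), \tag{4}$$
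where the $M_j$ are independent copies of $M$. It is obtained by iterating from $M=\Omega$, so it is the stochastically largest solution. Read coordinatewise, (4) also determines the joint law of all the phases.

Concatenating paths composes their relations, and a composition with a rectangle is a rectangle. Consider the matrix indexed by non-rectangles whose $(P,P')$ entry is $\sum_{Q:\,P\circ Q=P'}W_{A,1}(Q)$. Every row of its $\ell$th power has sum at most $N_{A,\ell}$, with equality in the row of the identity relation. Hence the limit (1) exists and is the spectral radius of this matrix.

We use two standard facts about sparse random formulas. First, the empirical distribution of balls of fixed radius converges in probability to that of $\mathbb T$. Second, the balls around the anchor variables and around cycles of bounded length converge jointly to the following *limit object*. It has a Poisson collection of cycles, with intensity $1/(2\ell)$ times the weight of each closed $\ell$-step path, for $\ell\ge2$. An independent copy of $\mathbb T$ is attached to each variable of a cycle and to each anchor variable.

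Say that phase $A$ is *obstructed* if the anchor or some cycle has no solution with each variable in its set $M_A$. By inclusion-exclusion,
$$\Phi(c)=\Pr[\text{some }A\in\mathcal A(c)\text{ is unobstructed}]. \tag{5}$$

## 3 Main Result

The limits in Theorem 1.1 follow from two lemmas.

**Lemma 3.1.** *If $c''>c$, then $\limsup_n\Pr[F_n(c'')\text{ is not easy}]\le\Phi(c)$.*

**Lemma 3.2.** *If $c'<c$ and $\xi>0$, then $\liminf_n\Pr[F_n(c')\text{ is }\delta\text{-hard}]\ge\Phi(c)-\xi$ for some $\delta>0$.*

For large $n$, no formula is both easy and $\delta$-hard. Applying both lemmas at a density between $c_1$ and $c_2>c_1$ therefore gives $\Phi(c_2)\le\Phi(c_1)$. Approaching a continuity point from both sides then gives (3). We prove analyticity in Section 5.

Before the proofs, here is the heuristic picture. A path whose relation is not a rectangle transmits an implication. If $\rho_A>1$, implications percolate, and there is a variable for which every value starts an avalanche. Each avalanche moves the formula into a phase with a smaller seed, so only boundedly many can occur. If $\rho_A<1$, long paths transmit nothing, and only the anchor or a short cycle can produce a small contradiction.

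### 3.1 Finding a refutation

For a binary relation $Q$, write $Q(S)$ and $Q^{-1}(S)$ for the image and preimage of $S$. Let $W^\eta_{A,\ell}$ be defined like $W_{A,\ell}$, using $M_A^\eta$ in place of $M_A$. It converges to $W_{A,\ell}$ as $\eta\downarrow0$.

**Lemma 3.3.** *Let $A$ be a seed with $\rho_A>1$. There are a relation $Q=Q\circ Q$, an integer $\ell$, and a set $S$ such that*
$$W_{A,\ell}(Q)>1,\qquad Q(S)\subseteq S,\qquad A\cap S\ne\emptyset,\qquad A\setminus S\ne\emptyset .$$

**Proof.** Since $\rho_A>1$, some power $\ell$ of the matrix in Section 2 has a diagonal entry greater than $2^{|\Omega|^2}$, say at $P$. Thus some $U$ satisfies $P\circ U=P$ and $W_{A,\ell}(U)>1$. No power of $U$ is a rectangle, because $P\circ U^m=P$. Some power $Q=U^m$ is idempotent, and $W_{A,m\ell}(Q)\ge W_{A,\ell}(U)^m>1$. Rename $m\ell$ as $\ell$. For all small $\eta$ we then have $W_{A,\ell}^\eta(Q)>1$, so
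$$W^\eta_{A,m\ell}(Q)\ge W^\eta_{A,\ell}(Q)^m\to\infty\quad\text{as }m\to\infty. \tag{6}$$

We claim that
$$Q(A)=Q(\Omega),\qquad Q^{-1}(A)=Q^{-1}(\Omega). \tag{7}$$
The function $\psi(\eta)=\mathbb E|M_A^\eta|$ is monotone, so we may choose a small $\eta$ at which it has a finite derivative. Let $Z_m$ count the unmarked variables at depth $m\ell$ whose marking would shrink $M_A^\eta$. Then
$$\psi(\eta)-\psi(\eta+t)\ge\mathbb E[1-(1-t)^{Z_m}].$$
Fatou's lemma gives $\mathbb EZ_m\le-\psi'(\eta)$ for every $m$.

Suppose that $u$ is an unmarked, childless variable at depth $m\ell$, and that the path from $u$ up to the root has relation $Q$. Then $M_A^\eta=Q(\Omega)$, and marking $u$ changes this set to $Q(A)$. The expected number of such $u$ is $(1-\eta)e^{-\Delta}W^\eta_{A,m\ell}(Q)$, which is unbounded by (6). Hence $Q(A)=Q(\Omega)$.

For the second equality, count paths with relation $Q$ running from the root down to $u$, where the root is unmarked and has no other child constraint. Their expected number is the same. Marking $u$ changes $Q^{-1}(\Omega)$ to $Q^{-1}(A)$, so these sets are also equal. This proves (7).

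If $A\times A\subseteq Q$, then (7) gives $Q=Q\circ Q\circ Q\supseteq Q^{-1}(\Omega)\times Q(\Omega)$, making $Q$ a rectangle. So there are $a,b\in A$ with $(a,b)\notin Q$. Put $S=Q(\{a\})$. Then $Q(S)=S$ and $b\in A\setminus S$. Also $S$ meets $A$, since $a$ extends along any path inside $A$. ∎

The next lemma carries known facts to random locations. A *sprinkle* is an independent random formula over $\Gamma$, without anchor, of fixed positive density. For convenience we allow its tuples to repeat variables.

**Lemma 3.4.** *Let $T$ be a finite tree formula over $\Gamma$. Call some of its variables inputs, and one or two other variables terminals. For each input $y$, fix a set $U_y$ of at least $\varepsilon n$ variables. There is $\gamma>0$, depending only on the model, $T$, $\varepsilon$ and the density of the sprinkle, such that w.h.p. the sprinkle supplies $\lfloor\gamma n\rfloor$ homomorphic images of $T$ with these properties:*

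1. *Each input $y$ is mapped into $U_y$.*
2. *The images of each terminal form a uniformly random sequence of distinct variables, independently for different terminals.*

**Proof.** Split the sprinkle into independent layers, one for each constraint of $T$, keeping only the appropriate relation in each layer. Give each variable of $T$ its own copy of $\{x_1,\dots,x_n\}$, and regard each layer as a set of hyperedges among the corresponding copies.

In this multipartite hypergraph, count the components that are copies of $T$ with inputs in the prescribed sets. The count has mean $\Omega(n)$ and variance $O(n)$. Choose $\lfloor\gamma n\rfloor$ of these components at random, in random order. The construction is invariant under independent permutations of the copies belonging to the terminals, which gives the second property. ∎

**Proof of Lemma 3.1.** Write $F_n(c'')$ as $F=F_n(c)$ together with a bounded number of sprinkles. The sprinkles have no repeated variable within a tuple with probability bounded away from zero. Every failure probability below can be made arbitrarily small, so we may condition on that event at the end.

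We build a search tree of bounded size, using fresh sprinkles at each node. At a node of depth $j$ we have sets $S_0=\Omega,S_1,\dots,S_j$. For each $i$ we also have a set $U_i$ of $\Omega(n)$ variables whose domains have been reduced to subsets of $S_i$. The $U_i$ depend only on $F$ and on earlier sprinkles.

A *gadget* is a finite tree formula over $\Gamma$ with one terminal, in which each input is restricted to one of the $S_i$. It *forces* a set if the terminal lies in that set in every solution. Gluing gadgets at their terminals shows that there is a smallest forced set $A$. We maintain the invariant that $A\subseteq S_i$ for all $i$.

If $A=\emptyset$, one image of its gadget makes propagation reject. Otherwise $A$ is a seed, for two reasons.

- Each $R_i(A,\dots,A)$ is forced, so $A\subseteq A^+$.
- Any value in $A^+$ at the terminal of a gadget extends to a solution with all other variables in $A$. By the invariant, this respects the inputs. So $A^+\subseteq A$.

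Apply Lemma 3.4 to a gadget forcing $A$. It reduces the domains of a uniformly random linear-size set of variables to subsets of $A$. By passing to a subset, we obtain independent marks of any sufficiently small density $\eta$, independent of $F$.

If $\rho_A\le1$, the node is a leaf. Otherwise take $Q,\ell,S$ from Lemma 3.3, and take $\eta$ small enough for (6). We construct two kinds of implications.

*Links.* Take a path whose relation is $Q$ with positive probability. Attach a gadget forcing $A$ to each of its variables except $y_0$. Since $A\subseteq M_A$, every solution has $(y_0,y_\ell)\in Q$. Lemma 3.4 supplies two independent families of $\lfloor\gamma n\rfloor$ such *links*, each directed from its image of $y_0$ to its image of $y_\ell$.

*Arcs.* By (6), choose $m$ with $W^\eta_{A,m\ell}(Q)>16/\gamma$. Draw an arc $u\to v$ if both of the following hold:

- The ball of radius $m\ell+r$ about $u$ in $F$ is a tree whose variables have degree at most $\beta$.
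- An $m\ell$-step path from $u$ to $v$ has relation $Q$, computed using its marked side trees to depth $r$.

For sufficiently large constants $r$ and $\beta$, w.h.p. there are at least $8n/\gamma$ arcs. In-degrees and out-degrees are bounded by a constant.

Along a link or arc $u\to v$, propagation deduces $v\in S$ from $u\in S$. It also deduces $u\notin S$ from $v\notin S$.

Explore forwards from a variable $v$ in breadth-first order. To process a variable, reveal whether a link of the first family starts there. If so, add the out-neighbors of the link's endpoint that have not yet been reached.

Suppose fewer than $\varepsilon' n$ variables have been touched, where $\varepsilon'$ is small. Then a link is found with conditional probability at least $\gamma/2$. Its endpoint is uniform among those not yet revealed, so it has at least $4/\gamma$ new out-neighbors on average. Each step therefore adds a bounded number of variables, with conditional mean at least 2.

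By Azuma's inequality, with probability bounded away from zero, the first $t$ steps add at least $3t/2$ variables for every $t$, until $\varepsilon'n$ variables have been touched. The probability of a first violation after step $\ln n$ is $o(1)$. The same statements hold for backward exploration with the second family.

Try up to $\ln n$ fresh starting variables, running both explorations for $\ln n$ steps, and continue the first pair that succeeds. W.h.p. this finds a variable $v$ from which both explorations reach $\Omega(n)$ variables within depth $O(\ln n)$.

Now branch on $v$. If its value is in $S$, let $S_{j+1}=S$ and let $U_{j+1}$ be the forward set. Otherwise let $S_{j+1}=\Omega\setminus S$ and let $U_{j+1}$ be the backward set. A link with one end used as an input forces $S_{j+1}$ at its other end. So the invariant is maintained, and the new smallest forced set lies in $A\cap S_{j+1}\subsetneq A$. Hence the search tree has depth at most $|\Omega|-1$.

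It remains to reject at the leaves, whose seeds lie in $\mathcal A(c)$. Fix $\xi>0$. By (5), for some $\ell_0$, with probability at least $1-\Phi(c)-\xi$, every such phase is obstructed by the anchor or by a cycle of length at most $\ell_0$. Moreover, $M_A^{\eta,r}\subseteq M_A$ with probability tending to 1 as $r\to\infty$.

By convergence to the limit object, with probability at least $1-\Phi(c)-2\xi-o(1)$, every leaf has an anchor or a short cycle that is unsatisfiable after propagation on bounded neighborhoods. Branch on all variables of that anchor, or on one junction of that cycle. Propagation then rejects. The total depth is at most $|\Omega|+h$.

Finally, the deduction for one member of $U_j$ uses $O(\ln n)$ links and arcs. Each of these uses boundedly many constraints and boundedly many members of earlier sets $U_i$. The whole refutation thus involves $O((\ln n)^{|\Omega|-1})$ constraints. Letting $\xi\to0$ completes the proof. ∎

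### 3.2 Excluding short refutations

Couple $F'=F_n(c')\subseteq F=F_n(c)$ by independent thinning, and fix $A\in\mathcal A(c)$. Since $\rho_A\le1$,
$$(c'/c)^LN_{A,L}\to0\quad\text{as }L\to\infty. \tag{8}$$
We first choose a large constant $L$, then a small $\varepsilon$, and then $\eta$ and $r\ge L$ such that
$$\Pr[M_A^{\eta,r-L}=M_A^{\eta,r}=M_A]\ge1-\varepsilon. \tag{9}$$
The constant $\delta$ is chosen last.

Mark the variables of $F$ independently with probability $\eta$. The *unfolding* at $v$ is the marked tree formula of non-backtracking walks from $v$ through the random constraints of $F$. Let $D(v)$ be the set of root values in solutions of the unfolding truncated at depth $r$. Then $A\subseteq D(v)$. A *$D$-solution* is a solution with every variable $v$ in $D(v)$.

For a set $G$ of random constraints of $F'$, define the *side set* $E_j(v)$ in the same way at depth $j$, after removing the root's branches through constraints of $G$. Thus $D(v)\subseteq E_r(v)$. We also have:

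> $(*)$ A solution of $G$ with every variable $v$ in $E_r(v)$ is a $D$-solution of $G$.

To see this, solve the unfolding by following the given solution along constraints of $G$, and complete each side branch separately.

Let $B$ be a set of variables of $G$, called the *boundary*. We use the following terms.

- A variable is *private* if it is outside $B$ and occurs in exactly one constraint of $G$. A variable $v$ is *settled* if $E_{r-L}(v)=E_r(v)$.
- A *leaf* is a constraint of $G$ with exactly one non-private variable. It is *good* if its private variables are settled.
- A *block* is an $L$-step path in $G$ whose non-junction variables are private, and whose junctions $y_1,\dots,y_{L-1}$ are outside $B$ and occur in no other constraint of $G$. Its *inner variables* are all its variables except $y_0$ and $y_L$.
- A block is *good* if its inner variables are settled and, when they are restricted to their sets $E_r$, the relation $P$ between its ends is a rectangle.

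Leaves and blocks that are not good are *bad*.

Any values $x\in D(y_0)$ and $x'\in D(y_L)$ extend to a $D$-solution of a good block. Indeed, the unfolding at $y_0$ contains the block with side trees of depth at least $r-L$. Since the inner variables are settled, $x$ is in the first projection of $P$. Likewise $x'$ is in the second. Hence $(x,x')\in P$, and we apply $(*)$ to the block.

The same extension property holds for a good leaf. A constraint with only private variables can be satisfied inside $A$. Call $(G,B)$ *tight* if it has no good block, no good leaf, and no constraint with only private variables. We have proved the following.

**Lemma 3.5.** *Let $G$ be minimal such that every $D$-solution of $G\wedge H$ satisfies a given clause, possibly the empty one. Let $B$ consist of the variables of $G$ that occur in the clause or are anchor variables. Then $(G,B)$ is tight.*

For a nonempty pair $(G,B)$, let $s=|G|$ and $w=|B|$, and let $f$ be the number of leaves. Let $z$ and $g$ be the number of components and the cycle rank of the incidence graph of $G$.

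**Lemma 3.6.** *There are constants $L$ and $C$ such that the following holds for all small $\varepsilon$, provided $\delta$ is then small enough. Each nonempty tight pair can be assigned an integer $b\ge0$ with*
$$s\le C(b+g+f+w),$$
*so that the expected number of tight pairs with given values of $s\le\delta n$ and $z,w,f,g,b$ is at most*
$$\frac{n^z}{z!}\,C^w\,2^{-b}\,(C\varepsilon)^f\Big(\frac{Cs}{n}\Big)^g+e^{-\Omega(n)}. \tag{10}$$

**Proof.** We count shapes, and then bound the probability that a shape is tight. Put $q=g+f+w$.

*Shapes.* Delete the private variables from the incidence graph. All remaining degrees are positive, and a node of degree one is a leaf or a boundary variable. Call a node *special* if it lies in $B$ or has degree different from two. In any component with no such node, declare one variable special. Since $\sum(\deg-2)=2(g-z)$, the special nodes have total degree $O(q)$.

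Removing the special nodes leaves $O(q)$ paths. On each path, set aside the first and last constraints and pack the rest with consecutive blocks. Let $b$ be the number of these blocks. There remain $O(Lq)$ constraints, which we call *loose*. This gives the bound on $s$.

Choose a spanning forest of the full incidence graph by cutting $g$ incidences of loose constraints. Root and order its components, and list the blocks and loose constraints in depth-first order. Record also the set $B$ and the places where the cut incidences reattach. Apart from the step sequences inside the blocks, the number of possible descriptions is at most
$$C_0^{\,b}\,C_1^{\,q}\,(ks)^g. \tag{11}$$
Here $C_0$ depends only on $k$, since later pieces can attach to a block only at its end. The constant $C_1$ may depend on $L$. Each pair has at least $z!$ descriptions.

Fix a description, including its step sequences. By the Mecke formula for Poisson processes, its expected number of tight occurrences is at most
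$$O(1)\,n^{z-g}\prod_{\text{constraints of }G}(c'd_R) \tag{12}$$
times the probability that its $b$ blocks and $f$ leaves are all bad. In this probability, $G$ is placed on uniformly random distinct variables and added to an independent marked copy $\widetilde F$ of $F$.

*Probability.* Call a variable of $\widetilde F$ *regular* if its ball of radius $2r$ is a tree whose variables all have degree at most $\beta$. For large $\beta$, the following hold with probability at least $1-e^{-\kappa n}$, where $\kappa>0$ does not depend on $\delta$.

- The fraction of irregular variables is at most $\varepsilon^{2kL+1}/4$.
- The empirical law of the pairs of root sets at depths $r-L$ and $r$ is within $\varepsilon$, in total variation, of its law on $\mathbb T$.

This follows from bounded differences. Changing one constraint or mark changes the number of regular variables with a given pair of root sets by at most a constant.

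Pairs for which $\widetilde F$ fails these conditions contribute at most $e^{-\kappa n}e^{O(\delta\ln(1/\delta))n}$ in expectation. For small $\delta$, this is the last term of (10). From now on, assume that the conditions hold.

Expose the variables of $G$ one at a time, taking consecutively the inner variables of each block and the private variables of each leaf. *Flag* a variable if it is irregular or lies within distance $2r$, in $\widetilde F$, of an earlier regular variable. For small $\delta$, each flag has conditional probability at most $\varepsilon^{2kL+1}$.

Call a variable *spoiled* if its side sets at depths $r-L$ and $r$ differ from its root sets in $\widetilde F$ alone. An unflagged variable can be spoiled only by another variable of $G$ within distance $r$. Unflagged variables are more than $2r$ apart, so each flagged variable spoils at most one of them. Thus the number of spoiled variables is at most twice the number $J$ of flags.

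For the $i$th block or leaf, let $I_i$ indicate that it is bad when judged by the root sets in $\widetilde F$. The indicator that all of them are actually bad is at most
$$\varepsilon^{-2J}\prod_i(I_i+\varepsilon).$$
Take conditional expectations in the order of exposure, assigning each factor $\varepsilon^{-2}$ to the flagged variable that causes it.

- A block has at most $kL$ inner variables. By (9), it contributes at most $\pi+O_L(\varepsilon)$. Here $\pi$ is the probability that its relation is not a rectangle when its inner variables are restricted to independent copies of $M_A$.
- A leaf contributes $O_L(\varepsilon)$, again by (9).
- Each of the remaining $b+O(Lq)$ variables contributes at most 2.

*Summation.* Sum over the step sequence of one block, including its weight in (12). The result is at most
$$e^\Delta(c'/c)^LN_{A,L}+O_L(\varepsilon).$$
The factor $e^\Delta$ accounts for the unrestricted last junction, since $M_A=\Omega$ with probability at least $e^{-\Delta}$. By (8), we can choose $L$, and then $\varepsilon$, to make this sum at most $1/(4C_0)$. Combining this with (11) and (12), and dividing by $z!$, gives (10). ∎

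**Proof of Lemma 3.2.** Assume that $C\varepsilon$ and $C\delta$ are at most $1/2$.

*Small contradictions.* Let $G$ be minimal such that $G\wedge H$ has no $D$-solution, and suppose that $0<|G|\le\delta n$. By Lemma 3.5, $(G,B)$ is tight, with $B$ a set of anchor variables.

First suppose that every component meets $B$, so that $z\le w\le h$. By symmetry, requiring $B$ to consist of anchor variables multiplies (10) by at most $(h/n)^w$. The terms with $z<w$ or $g\ge1$ then sum to $O(1/n)$. In the remaining terms each component is a tree with one boundary variable, so $f\ge1$. These terms sum to $O(\varepsilon)$.

Otherwise minimality gives $z=1$ and $w=0$. Also $g\ge1$, since trees can be solved inside $A$. The terms of (10) with $g\ge2$ sum to $O(1/n)$. Those with $g=1$ and $f\ge1$ sum to $O(\varepsilon)$. If $g=1$ and $f=0$, then $G$ is a cycle. The contribution of cycles longer than $\ell_0$ tends to zero as $\ell_0\to\infty$, uniformly in $\varepsilon$.

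Choose $\ell_0$ large and then $\varepsilon$ small. Outside an event of arbitrarily small probability, the only possible minimal contradictions of size at most $\delta n$ are the anchor itself and the cycles of length at most $\ell_0$.

By (9) and convergence to the limit object at density $c$, the side sets of the anchor and of these cycles agree with their sets $M_A$, except with probability $O_{\ell_0}(\varepsilon)+o(1)$. If phase $A$ is unobstructed, they therefore have $D$-solutions, by $(*)$. So, outside an event of arbitrarily small probability, an unobstructed phase $A$ implies that
$$G\wedge H\text{ has a }D\text{-solution whenever }|G|\le\delta n. \tag{13}$$

*Resolution.* Assume (13). Define the *cost* of a clause to be the least size of a set $G$ such that every $D$-solution of $G\wedge H$ satisfies it. Initial clauses have cost at most one. The cost of a resolvent is at most the sum of the costs of its parents. The empty clause has cost greater than $\delta n$. So every refutation contains a clause with cost $s\in(\delta n/2,\delta n]$.

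Take a set $G$ attaining this cost. By Lemma 3.5 it gives a tight pair, with $w$ at most $h$ plus the width of the clause. Every component meets $B$, since otherwise (13) would allow us to remove it. Thus $z\le w$.

If $w\le\delta'n$, then $b+g+f\ge(\delta/(2C)-\delta')n$. Summing (10) over these values gives at most
$$n^{O(1)}\,e^{O(\delta'\ln(1/\delta'))n}\,2^{-\delta n/(2C)}+e^{-\Omega(n)},$$
which tends to zero for small $\delta'$. Hence w.h.p. every refutation has width at least $\delta'n-h$.

The theorem of Ben-Sasson and Wigderson [4] states that a CNF formula with $N$ variables and bounded clause length that requires width $W$ also requires size $\exp(\Omega((W-O(1))^2/N))$. Here this is $e^{\Omega(n)}$.

Apply the argument to each of the finitely many $A\in\mathcal A(c)$, decrease $\delta$ as needed, and use (5). ∎

## 4 Application to languages of bounded width

The $K$-consistency algorithm starts with all partial assignments on at most $K$ variables that violate no constraint. It deletes an assignment if one of its restrictions has been deleted. It also deletes an assignment on fewer than $K$ variables if, for some further variable, no extension remains. It rejects if the empty assignment is deleted. A language has *bounded width* if, for some $K$, this algorithm rejects every unsatisfiable instance [3, 14].

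**Proof of Theorem 1.2.** By induction, the negation of each deleted assignment, or a subclause of it, has a resolution derivation of bounded width. Thus every unsatisfiable instance has a refutation of bounded width. For large $n$, every $\delta$-hard instance is therefore satisfiable. Every easy instance is unsatisfiable, so (3) gives the result. ∎

**Proof of Proposition 1.3.** We use the bounded-width theorem of Barto and Kozik [3], together with the description of its obstructions in [24]. Under our hypotheses, there are a set $A\subseteq\Omega$ and a surjection $\varphi$ from $A$ onto a nontrivial finite abelian group such that, for every group element $u$, the relation
$$\{(x,y,z)\in A^3:\varphi(x)+\varphi(y)+\varphi(z)=u\}$$
is pp-definable.

Give these relations equal weights, and use no anchor. Then $A$ is a seed, and every path has relation $A\times A$. Thus $\rho_A=0$ and phase $A$ is never obstructed, so $\Phi\equiv1$. On the other hand, a fixed assignment satisfies a random constraint with probability at most $1/2$. The first moment bound gives unsatisfiability for large $c$. ∎

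Formula (2) recovers the classical cases as follows.

*Horn-SAT.* Let positive unit clauses have density $u>0$, and let Horn clauses of length $j$ with one positive literal have density $d_j$. The only seed is $\{1\}$. A singleton cannot be split, so Lemma 3.3 gives $\rho_{\{1\}}\le1$. With $t=\Pr[M=\{1\}]$, equation (4) becomes
$$1-t=(1-\eta)\exp\Big(-u-\sum_{j\ge2}d_jt^{j-1}\Big).$$
For the anchor $\bar x_1$ we obtain $\Phi=1-t_0$, where $t_0$ is the limit of the smallest positive root as $\eta\downarrow0$. Setting $1-d_1=e^{-u}$, and conditioning on $x_1$ not being a unit clause, gives the formula of [21].

*Mixtures of 2-SAT and longer clauses.* With uniform signs, the only seed is $\Omega$. A path through a clause of length at least three has a rectangular relation, so $\rho_\Omega$ is the density of 2-clauses. Every cycle is satisfiable. Thus $\Phi$ drops from 1 to 0 when that density passes 1, as in [1, 7, 15].

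*Graph 2-coloring.* The only seed is again $\Omega$, and $\rho_\Omega$ is the mean degree $d$. The obstructions are the odd cycles. Hence $\Phi=\chi(d)$, where
$$\chi(d)=e^{d/2}\Big(\frac{1-d}{1+d}\Big)^{1/4}\ \text{ for }d<1,\qquad \chi(d)=0\ \text{ for }d\ge1 .$$

Several phases may be needed at once. Take Boolean equality constraints of mean degree $d>1$, with the anchor $\bar x_1\wedge x_2$. The phase $\Omega$ is unstable, and $\mathcal A$ consists of $\{0\}$ and $\{1\}$. If $\theta$ is the density of the giant component, (2) gives $\Phi=2(1-\theta)-(1-\theta)^2=1-\theta^2$.

## 5 Continuous and discontinuous transitions

It remains to prove that $\Phi$ is analytic outside a finite set. We use the theorem of van den Dries and Miller [12]: a function of one real variable that is first-order definable in $\mathbb R_{\mathrm{an},\exp}$, the real field with exponentiation and restricted analytic functions, is analytic outside a finite set.

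The joint law of the sets $M_A^\eta$ is the stochastically largest solution of the finite system (4). It is therefore definable in $(c,\eta)$, and so is its limit as $\eta\downarrow0$. Each $p(\mathcal B)$ is a polynomial in this limiting law. Each $\rho_A$ is the spectral radius of a finite matrix with definable entries.

Next, $a_\ell(\mathcal B)$ is a fixed sum of entries of the $\ell$th power of a finite definable matrix, indexed by tuples of relations, one for each phase in $\mathcal B$. So
$$\sum_{\ell\ge2}a_\ell(\mathcal B)\,t^{\ell-1}$$
is a rational function of $t$, of bounded degree, with definable coefficients.

A rectangular path relation in phase $A$ contains $A\times A$. Hence $a_\ell(\mathcal B)\le\sum_{A\in\mathcal B}N_{A,\ell}$, and for $\mathcal B\subseteq\mathcal A(c)$ the series converges on $[0,1)$. The sum in the exponent of (2) is half its integral over this interval. By partial fractions, the integral is expressible through algebraic functions, logarithms and arctangents, and the condition that it diverges is definable too. Thus $\Phi$ is definable. This completes the proof of Theorem 1.1. ∎

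Both kinds of transition can occur in one model, even without an anchor. Take $\Omega=\{0,+,-\}$, and call the nonzero values *active*. Use three constraints:

- "$x$ is active," with density $u>0$;
- "if $x$ and $y$ are active, then so is $z$," with density $d_3$;
- "$x$ and $y$ do not have the same active value," with density $d/2$.

An instance is satisfiable exactly when the variables forced to be active span no odd cycle of constraints of the third type. The only seed is $\{+,-\}$, and (2) reduces to
$$\Phi=\chi(d\,t_0),$$
where $t_0$ is the Horn root of Section 4.

For $0<d<1$, the probability of satisfiability jumps between two values in $(0,1)$ along the curve found in [21], and the jump shrinks to zero at that curve's critical endpoint. For $d>1$ there is also a continuous transition wherever $d\,t_0$ passes continuously through 1. There the probability vanishes like $(1-d\,t_0)^{1/4}$.

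## References

[1] D. Achlioptas, P. Beame and M. Molloy. A sharp threshold in proof complexity yields lower bounds for satisfiability search. *J. Comput. System Sci.* 68, 2004.

[2] M. Ajtai, J. Komlós and E. Szemerédi. Largest random component of a $k$-cube. *Combinatorica* 2, 1982.

[3] L. Barto and M. Kozik. Constraint satisfaction problems solvable by local consistency methods. *J. ACM* 61, 2014.

[4] E. Ben-Sasson and A. Wigderson. Short proofs are narrow: resolution made simple. *J. ACM* 48, 2001.

[5] G. Carenini. A polynomial scaling window for random $k$-SAT and a proof of the satisfiability conjecture. ECCC TR26-229, 2026.

[6] S. O. Chan and M. Molloy. A dichotomy theorem for the resolution complexity of random constraint satisfaction problems. *SIAM J. Comput.* 42, 2013.

[7] V. Chvátal and B. Reed. Mick gets some (the odds are on his side). In *Proc. 33rd FOCS*, 1992.

[8] V. Chvátal and E. Szemerédi. Many hard examples for resolution. *J. ACM* 35, 1988.

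[9] O. Cooley, J. Lee and J. B. Ravelomanana. Warning Propagation: stability and subcriticality. Preprint, 2021.

[10] R. Darling and J. R. Norris. Structure of large random hypergraphs. *Ann. Appl. Probab.* 15, 2005.

[11] J. Ding, A. Sly and N. Sun. Proof of the satisfiability conjecture for large $k$. *Ann. of Math.* 196, 2022.

[12] L. van den Dries and C. Miller. On the real exponential field with restricted analytic functions. *Israel J. Math.* 85, 1994.

[13] P. Erdős and A. Rényi. On the evolution of random graphs. *Publ. Math. Inst. Hungar. Acad. Sci.* 5, 1960.

[14] T. Feder and M. Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. *SIAM J. Comput.* 28, 1998.

[15] A. Goerdt. A threshold for unsatisfiability. *J. Comput. System Sci.* 53, 1996.

[16] H. Hatami and M. Molloy. Sharp thresholds for constraint satisfaction problems and homomorphisms. *Random Structures Algorithms* 33, 2008.

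[17] B. Larose and L. Zádori. Bounded width problems and algebras. *Algebra Universalis* 56, 2007.

[18] M. Molloy. Models for random constraint satisfaction problems. *SIAM J. Comput.* 32, 2003.

[19] M. Molloy and M. Salavatipour. The resolution complexity of random constraint satisfaction problems. *SIAM J. Comput.* 37, 2007.

[20] R. Monasson, R. Zecchina, S. Kirkpatrick, B. Selman and L. Troyansky. $2+p$-SAT: relation of typical-case complexity to the nature of the phase transition. *Random Structures Algorithms* 15, 1999.

[21] C. Moore, G. Istrate, D. Demopoulos and M. Y. Vardi. A continuous-discontinuous second-order transition in the satisfiability of random Horn-SAT formulas. arXiv:math/0505032, 2005.

[22] OpenAI. A limiting satisfiability threshold for every fixed clause size. Preprint, 2026.

[23] D. Panchenko. The satisfiability threshold for random $K$-SAT and the zero-temperature Mézard–Parisi formula. arXiv:2611.35973, 2026.

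[24] M. Valeriote. A subalgebra intersection property for congruence distributive varieties. *Canad. J. Math.* 61, 2009.
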